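\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tp}{totally positive}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{abstract}
Let $g_m(t)=\cos^m(\pi t)$ for $|t|\le 1/2$ and $g_m(t)=0$ otherwise, so
that $g_2$ is the Hann window. Assume that $\alpha\beta\le 1/2$ or that
$\beta\le m+2$. We show that the Gabor family
$\{e^{2\pi i\beta lt}g_m(t-\alpha k):k,l\in\bZ\}$ is a frame for $L^2(\bR)$
if and only if $\alpha<1$, $\alpha\beta<1$, and
$\beta\notin\{m+2,m+3,\dots\}$. Without this assumption the characterization
fails for every $m\ge1$.
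\end{abstract}

\title{Cosine Windows, Total Positivity, and Gabor Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The short-time Fourier transform is usually computed with a window of compact
support, and few windows are used as often as the sine window and the Hann
window~\cite{Har78}. These are the cases $m=1$ and $m=2$ of the family
\[
 g_m(t)=\cos^m(\pi t)\,\chi_{[-1/2,1/2]}(t),\qquad m=1,2,3,\dots
\]
Nevertheless, it is known only for a small range of parameters on which
lattices the transform may be sampled without loss of stability.

To formulate the problem, let $g\in L^2(\bR)$ and $\alpha,\beta>0$, and write
$M_\xi T_xg(t)=e^{2\pi i\xi t}g(t-x)$. The Gabor family
$\cG(g,\alpha,\beta)=\{M_{\beta l}T_{\alpha k}g:k,l\in\bZ\}$ is a frame if
there are $A,B>0$ such that
\[
 A\|f\|_2^2\le\sum_{k,l\in\bZ}|\langle f,M_{\beta l}T_{\alpha k}g\rangle|^2
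 \le B\|f\|_2^2\qquad\text{for all } f\in L^2(\bR).
\]
The set of all such pairs $(\alpha,\beta)$ is the frame set of $g$, and
$1/(\alpha\beta)$ is the redundancy.

The frame set problem has been solved for a class of rational
functions~\cite{BKL23} and, after the work in~\cite{GS13,GRS18,Gr23}, for all
integrable \tp\ functions~\cite{DGLST26}. None of these windows has compact
support. For compactly supported windows the answer can be very intricate, as
the characteristic function of an interval shows~\cite{DS16}. For the
B-splines it was conjectured in~\cite{Gr14} that the obvious obstructions are
the only ones, and this was disproved by Lemvig and Nielsen~\cite{LN16}.

For $g_m$ the obvious obstructions come from the length of the support, from
the density and Balian--Low theorems, and from the zeros of $\widehat{g_m}$.
They give the necessary conditions
\begin{equation}\label{eq:nec}
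 \alpha<1,\qquad \alpha\beta<1,\qquad \beta\notin\{m+2,m+3,\dots\}.
\end{equation}
The question is where these conditions are sufficient. The general results
of~\cite{DGM86,CKK15,LN16} yield the following.

\begin{tm}\label{old}
Assume that $\alpha\ge1/2$ or that $\beta\le 2/(1+\alpha)$. Then
$\cG(g_m,\alpha,\beta)$ is a frame if and only if \eqref{eq:nec} holds.
\end{tm}

Christensen, Kim, and Kim~\cite{CKK16} extended the range to
$\beta\le4/(1+3\alpha)$ for windows that satisfy a convexity condition, and
further regions for that class were added in~\cite{AKO18}. These results are
proved by constructing dual windows with short support. To our knowledge, the
regions obtained in this way lie in the strip $\beta<4$ for all $m$, and for
$\beta>2$ they do not reach the critical hyperbola $\alpha\beta=1$.

We determine the frame set of $g_m$ for all lattices of redundancy at least
two, and for all redundancies in the strip below the first forbidden value of
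$\beta$.

\begin{tm}\label{new}
Let $m\ge1$. Assume that $\alpha\beta\le1/2$ or that $\beta\le m+2$. Then
$\cG(g_m,\alpha,\beta)$ is a frame if and only if \eqref{eq:nec} holds.
\end{tm}

No arithmetic condition on $\alpha\beta$ is needed. The first zeros of
$\widehat{g_m}$ are $\pm(m+2)/2$, so $m+2$ is the width of the main lobe. Thus,
as long as the frequency step is smaller than the main lobe, only support and
density matter. The proofs also cover non-uniform time shifts
(Propositions~\ref{lobe} and~\ref{two}).

In view of Theorem~\ref{new} one might expect that \eqref{eq:nec} describes the
entire frame set. This analogue of the B-spline conjecture is false for every
$m$.

\begin{tm}\label{counter}
For all integers $m\ge1$ and $n\ge0$ there is a number
$\beta\in(4m+8n+5,\,4m+8n+6)$ such that $\cG(g_m,\frac{4}{5\beta},\beta)$ is
not a frame.
\end{tm}

We do not have a complete description of the frame set in the remaining region
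$\beta>m+2$, $1/2<\alpha\beta<1$.

Our proofs use total positivity, although $g_m$ is not a \tp\ function. A matrix
is called \tp\ if all its minors are non-negative. Schoenberg~\cite{Sch55}
showed that, for increasing $x_j$ and $y_k$, the minors of
$\big(g_m(x_j-y_k)\big)$ of order at most $m+2$ are non-negative. Minors of
order $m+3$ can be negative, see~\cite[Thm.~1.5]{Kh20}. We show that the bound
on the order may be replaced by a local bound on the number of points.

\begin{tm}\label{tp}
Let $y_1<\dots<y_n$, and assume that $y_{k+m+2}-y_k\ge1$ whenever
$1\le k\le n-m-2$. Then the matrix $\big(g_m(x_j-y_k)\big)_{j,k}$ is \tp\ for
all $x_1<\dots<x_N$.
\end{tm}

For $n\le m+2$ this is Schoenberg's theorem, and $m+2$ cannot be replaced by
$m+3$. Theorem~\ref{tp} applies to $y_k=k/\beta$ when $\beta\le m+2$. For larger
$\beta$ we embed the translates of $g_m$ into a space of trigonometric splines
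which has a \tp\ basis of twice the density. This explains the bound
$\alpha\beta\le1/2$.

To pass from total positivity to frames we use a technique of
Gr\"ochenig~\cite{Gr23}. One selects a square submatrix of the pre-Gramian that
maps an alternating vector to an alternating vector, and applies a theorem of
de Boor, Friedland, and Pinkus~\cite{BFP82}. The invertibility of this matrix
then follows from a deformation argument, which is an elementary form of the
index argument in~\cite{DGLST26}. Collocation matrices of splines were applied
to Gabor frames by Kloos and St\"ockler~\cite{KS14}.

Section~2 collects the tools and proves a sampling inequality for \tp\ systems.
In Section~3 we prove Theorem~\ref{tp}. Sections~4 and~5 treat the cases
$\beta<m+2$ and $\alpha\beta\le1/2$. Section~6 contains the obstructions and
completes the proofs of Theorems~\ref{new} and~\ref{counter}.

\section{Tools}

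\subsection{Reduction.}
For a separated set $\Lambda\subseteq\bR$ let
$\cG(g,\Lambda)=\{M_lT_\lambda g:\lambda\in\Lambda,\ l\in\bZ\}$. From now on we
fix $m\ge1$ and put
\[
 L=\beta,\qquad g(t)=g_m(t/L).
\]
By a dilation, $\cG(g_m,\alpha,\beta)$ is a frame if and only if
$\cG(g,\alpha\beta\bZ)$ is a frame. The function $g$ is even, belongs to
$C^{m-1}$, and is positive exactly on $(-L/2,L/2)$. On this interval
\begin{equation}\label{eq:exp}
 g(t)=\sum_{l\in\{-m,-m+2,\dots,m\}}\gamma_l\,e^{\pi ilt/L}
 \qquad\text{with all }\gamma_l>0 .
\end{equation}
We say that a set has \emph{gaps at most $\delta$} if it meets every closed
interval of length $\delta$.

\subsection{A characterization of Gabor frames.}
The following criterion is standard \cite{Jan95,RS97,GRS18}.

\begin{lemma}\label{char}
Let $\Lambda\subseteq\bR$ be separated.

(i) $\cG(g,\Lambda)$ is a frame if and only if there is $A>0$ such that
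\begin{equation}\label{eq:samp}
 \sum_{\lambda\in\Lambda}\Big|\sum_{k\in\bZ}c_k\,g(x+\lambda-k)\Big|^2
 \ge A\|c\|_2^2
\end{equation}
for all $x\in\bR$ and all finitely supported sequences $c$.

(ii) If $\sum_kc_kg(\cdot-k)$ vanishes on a translate of $\Lambda$ for some
$c\in\ell^\infty\setminus\ell^2$, then $\cG(g,\Lambda)$ is not a frame.
\end{lemma}

\begin{proof}
(i) Periodization and Parseval's identity give
\[
 \sum_{\lambda,l}|\langle f,M_lT_\lambda g\rangle|^2
 =\int_0^1\sum_{\lambda}\Big|\sum_k f(k-x)\,g(x+\lambda-k)\Big|^2dx .
\]
The upper frame bound holds because $g$ is bounded with compact support. The
lower frame bound follows from \eqref{eq:samp}. Conversely, take
$f(k-x)=c_k\chi_I(x)$ for $x\in[0,1)$, where $I$ is a short interval, and use
that the left-hand side of \eqref{eq:samp} is continuous in $x$.

(ii) Truncate $c$ to $|k|\le N$. As $N\to\infty$, the left-hand side of
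\eqref{eq:samp} stays bounded and the right-hand side does not.
\end{proof}

\subsection{Totally positive matrices.}
We use the following facts from~\cite{Pin10}. Non-negative bidiagonal matrices
are \tp. Total positivity is preserved by products, direct sums, and limits,
and by repeating or deleting a row or inserting a zero row. Every finite \tp\
matrix is a limit of matrices all of whose minors are positive. Finally, if
$S(a)$ denotes the number of sign changes of a real vector $a$ (zeros are
discarded), then $S(Ga)\le S(a)$ for every \tp\ $G$.

The next lemma is a finite and quantitative form of the theorem of de Boor,
Friedland, and Pinkus~\cite{BFP82}. We include the proof because we need the
constant.

\begin{lemma}\label{bfp}
Let $G$ be a \tp\ $n\times N$-matrix and $e=((-1)^i)_i$. Assume that the
entries of $Ge$ alternate in sign and have modulus at least $\nu>0$. Then
$\|G^Tb\|_1\ge\nu\|b\|_1$ for all $b\in\bR^n$.
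\end{lemma}

\begin{proof}
After appending zero columns we have $N\ge n$, and by approximation we may
assume that all minors of $G$ are positive. Then
$K=\{b:\|G^Tb\|_1\le1\}$ is a compact polytope, and $\|b\|_1$ attains its
maximum on $K$ at an extreme point $b$.

At least $n-1$ entries of $G^Tb$ vanish. Otherwise the vectors $b'$ for which
$G^Tb'$ vanishes wherever $G^Tb$ does form a space of dimension at least two.
On this space $\|G^Tb'\|_1$ is linear near $b$, so $b$ is not extreme.

Thus $b$ is orthogonal to $n-1$ columns of $G$, and by Cramer's rule its entries
alternate in sign. Therefore
$\nu\|b\|_1\le|\langle b,Ge\rangle|=|\langle G^Tb,e\rangle|\le1$.
\end{proof}

\subsection{Totally positive systems.}
A sequence $(\varphi_i)_{i\in\bZ}$ of continuous functions with compact support
will be called a \emph{\tp\ system with $r$ generators} if
$\varphi_{i+r}=\varphi_i(\cdot-1)$, if $\sum_i\varphi_i>0$ everywhere, and if
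the matrix $(\varphi_i(x_j))_{j,i}$ is \tp\ for every increasing sequence
$(x_j)$.

\begin{lemma}\label{count}
Let $(\varphi_i)$ be such a system, and let $f=\sum_ia_i\varphi_i$, with real
$a_i$, have finitely many zeros in a compact interval $J$. Assume that
$\varphi_i=0$ on $J$ unless $p\le i\le q$. Let $n_\pm$ be the number of
intervals between consecutive zeros of $f$ in $J$ on which $\pm f>0$. Then
\[
 2n_\pm\le S(a_p\mp\tau,\dots,a_q\mp\tau)\le q-p
\]
for all sufficiently small $\tau>0$.
\end{lemma}

\begin{proof}
The function $f-\tau\sum_i\varphi_i$ is negative at the zeros of $f$. For small
$\tau$ it is positive somewhere in each of the $n_+$ intervals. So it changes
sign at least $2n_+$ times, and so do its coefficients. For $n_-$ consider
$-f$.
\end{proof}

\begin{prop}\label{sampling}
Let $(\varphi_i)$ be a \tp\ system with $r\in\{1,2\}$ generators. Assume that
$E=\sum_i(-1)^i\varphi_i$ has finitely many zeros in every compact interval and
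vanishes on $x_0+\frac1r\bZ$. Then for every $\delta\in(0,1/r)$ there is $A>0$
such that
\[
 \sum_{x\in X}\Big|\sum_ia_i\varphi_i(x)\Big|^2\ge A\|a\|_2^2
 \qquad\text{for all }a\in\ell^2(\bZ)
\]
and all sets $X$ with gaps at most $\delta$.
\end{prop}

\begin{proof}
\emph{Step 1: the signs of $E$.} By Lemma~\ref{count}, $E$ satisfies
$n_\pm\le rN/2+O(1)$ on $[x_0,x_0+N]$. Since $E(x+1)=(-1)^rE(x)$, it follows
that $E$ has no zeros outside $x_0+\frac1r\bZ$. Moreover, the sign of $E$
alternates on the intervals $(x_0+\frac jr,x_0+\frac{j+1}r)$. This is clear for
$r=1$. For $r=2$ the only other possibility is a constant sign, which would give
$\max(n_+,n_-)=2N$.

Let $z_j$ be the midpoint of the $j$-th interval and
$I_j=[z_j-\delta/2,z_j+\delta/2]$. By periodicity $|E|\ge\nu>0$ on
$\bigcup_jI_j$.

\emph{Step 2: a lower bound on $\ell^1$.} Choose $x_j\in X\cap I_j$, and for
$t\in[0,1]$ define
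\[
 G_t=\big(\varphi_i((1-t)z_j+tx_j)\big)_{j,i\in\bZ},\qquad H_t=G_t^T .
\]
There are constants $W$ and $M$, independent of $X$ and $t$, such that all
entries are bounded by $M$ and vanish for $|i-j|>W$. We apply Lemma~\ref{bfp} to
finitely many consecutive rows of $G_t$. By Step~1 we obtain
\begin{equation}\label{eq:l1}
 \|H_tb\|_1\ge\nu\|b\|_1\qquad\text{for all real } b\in\ell^1(\bZ).
\end{equation}

\emph{Step 3: invertibility on $\ell^1$.} The matrix $H_0$ commutes with the
shift by $r$, and its symbol is an $r\times r$-matrix of trigonometric
polynomials. If the symbol were singular at some point, then $H_0b=0$ for some
$b\ne0$ with $b_{j+r}=zb_j$ and $|z|=1$. The truncations of the real or the
imaginary part of $b$ would contradict \eqref{eq:l1}. So the symbol has a
real-analytic inverse, and $H_0$ is invertible on $\ell^1$.

The path $t\mapsto H_t$ is norm-continuous, because the $\varphi_i$ are
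uniformly continuous. If $H_s$ is invertible, then $\|H_s^{-1}\|\le1/\nu$ by
\eqref{eq:l1}, and so every $H_t$ with $\|H_t-H_s\|<\nu$ is invertible. After
finitely many steps we find that $H=H_1$ is invertible on $\ell^1$ with
$\|H^{-1}\|\le1/\nu$.

\emph{Step 4: invertibility on $\ell^2$.} We use the well-known exponential
decay of inverses of band matrices~\cite{Dem77}. Choose $\kappa>0$ with
$(2W+1)M(e^{\kappa W}-1)\le\nu/2$. Fix $k$ and put $w_j=e^{\kappa|j-k|}$. The
matrix $\tilde H=(w_iH_{ij}/w_j)$ satisfies $\|\tilde H-H\|\le\nu/2$ on
$\ell^1$. Hence, if $e_k$ is the $k$-th unit vector, the equation
$\tilde Hu=e_k$ has a solution with $\|u\|_1\le2/\nu$. Then $H(u/w)=e_k$, and
thus
\[
 |(H^{-1})_{jk}|\le\tfrac2\nu\, e^{-\kappa|j-k|}.
\]
By Schur's test $G_1$ is invertible on $\ell^2$, with a bound for the inverse
that does not depend on $X$. Since
$\sum_{x\in X}|\sum_ia_i\varphi_i(x)|^2\ge\|G_1a\|_2^2$, the proof is complete.
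\end{proof}

\section{Total Positivity.}

We prove Theorem~\ref{tp} by moving a point $x$ from left to right. The row
$(g_m(x-y_k))_k$ is completed to a triangular matrix $V(x)$, and we show that
$V(x)$ changes only by \tp\ row operations. This is a continuous version of
corner cutting for splines~\cite{LR83,BD85}, and the differential equation below
is of the type studied by Loewner~\cite{Loe55}.

\begin{proof}[Proof of Theorem~\ref{tp}]
After an affine change of variables we consider the rows
\[
 R(x)=\big(\sin^m(x-y_k)\,\chi_{(0,\pi)}(x-y_k)\big)_{k=1,\dots,n}
\]
under the assumption $y_{k+m+2}-y_k\ge\pi$. We call the points $y_k$ and
$y_k+\pi$ \emph{breakpoints}. We may replace $y_k$ by $(1+\epsilon)y_k$ and
perturb the $x_j$. By continuity we may therefore assume that the $2n$
breakpoints are distinct and differ from all $x_j$.

If $x$ is not a breakpoint, let
\[
 p=1+\#\{k:y_k+\pi<x\},\qquad q=\#\{k:y_k<x\}.
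\]
Then $R(x)_k\ne0$ exactly for $p\le k\le q$. If $p\le q$, then $y_q-y_p<\pi$. So
the assumption of the theorem implies that always
\begin{equation}\label{eq:pq}
 q\le p+m+1 .
\end{equation}
We define row vectors $v_j(x)\in\bR^n$ for $j=p,\dots,n$. If
$j\le\min(q,p+m)$, we put $d_j=m-(j-p)$ and
\begin{equation}\label{eq:v}
 v_j(x)_k=\sin^{d_j}(x-y_k)\prod_{i=p}^{j-1}\sin(y_k-y_i)
 \qquad\text{for } j\le k\le q,
\end{equation}
and $v_j(x)_k=0$ for all other $k$. The numbers \eqref{eq:v} are positive. If
$j>\min(q,p+m)$, we let $v_j(x)$ be the unit vector $e_j$.

Let $V(x)$ be the matrix with the rows $v_j(x)/v_j(x)_j$, $j=p,\dots,n$. Its
first $p-1$ columns vanish, and the other columns form an upper triangular
matrix with unit diagonal. Furthermore, $R(x)$ is either zero or a positive
multiple of the first row of $V(x)$.

\emph{Step 1: between breakpoints.} Here $p$ and $q$ are constant. The identity
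\[
 \cos(x-y_k)=\cot(x-y_j)\sin(x-y_k)+\frac{\sin(y_k-y_j)}{\sin(x-y_j)}
\]
shows that for $j\le\min(q,p+m)$
\[
 v_j'(x)=d_j\cot(x-y_j)\,v_j(x)+\frac{d_j}{\sin(x-y_j)}\,v_{j+1}(x),
\]
where the last term is absent if $j=q$ or $d_j=0$. The other rows are constant.
The coefficient matrix $C(x)$ of this linear system is continuous and upper
bidiagonal, with a non-negative superdiagonal. Its propagator from $x$ to $x'>x$
is a limit of products of non-negative bidiagonal matrices $I+hC(s)$, and hence
is \tp. The normalization of the rows contributes only positive diagonal
factors. Consequently, if $[x,x']$ contains no breakpoint, then
\begin{equation}\label{eq:U}
 V(x')=UV(x)\qquad\text{with a \tp\ matrix } U .
\end{equation}

\emph{Step 2: a breakpoint $b=y_{q+1}$.} In this step and the next, $p$ and $q$
denote the values to the left of $b$. Applying \eqref{eq:pq} to the right of
$b$, we get $q\le p+m$. For $p\le j\le q$ we have $0<b-y_j<\pi$, so the row with
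index $j$ has a limit from both sides. The two limits agree except possibly in
column $q+1$. There the left limit is zero, and the right limit is zero if
$d_j\ge1$ and positive if $d_j=0$. The case $d_j=0$ occurs only for $j=p+m=q$.
The rows with $j>q$ are equal to $e_j$ on both sides.

Thus $V(b+)$ arises from $V(b-)$ by adding a non-negative multiple of row $q+1$
to row $q$, or the two matrices are equal. This is a multiplication by a
non-negative bidiagonal matrix.

\emph{Step 3: a breakpoint $b=y_p+\pi$.} Now $p$ increases by one. For
$p+1\le j\le\min(q,p+m)$, the effect on \eqref{eq:v} is that the factor
$\sin(y_k-y_p)$ is replaced by $\sin(x-y_k)$. These factors agree at $x=b$, and
the diagonal entries stay positive there. So these rows are continuous at $b$.

By \eqref{eq:pq}, the only other row whose definition can change is the row
$j=p+m+1$ in the case $q=p+m+1$. To the right of $b$ it has the single non-zero
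entry $k=q$, so its normalization is $e_q$ on both sides. Thus the matrix $V(x)$
without its first row converges to $V(b+)$ as $x\uparrow b$.

\emph{Step 4: conclusion.} Let $\Phi(x)$ be the matrix that consists of the rows
$R(x_j)$ with $x_j\le x$, followed by the rows of $V(x)$. For very negative $x$
it is the identity matrix. We claim that it remains \tp\ as $x$ increases.

As long as $x$ meets neither a breakpoint nor a point $x_j$, the matrix
$\Phi(x)$ is multiplied from the left by $I\oplus U$, with $U$ as in
\eqref{eq:U}. At $x=x_j$ we insert, directly above $V(x)$, a zero row or a
positive multiple of the first row of $V(x)$. Both operations preserve total
positivity. At a breakpoint $b$, Steps~2 and~3 show that $\Phi(b+)$ is \tp.
Finally, $V(b+)$ contains a triangular block with unit diagonal. Therefore the
matrices $U$ in \eqref{eq:U} converge as $x\downarrow b$, and \eqref{eq:U} also
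holds with $V(b+)$ in place of $V(x)$. This proves the claim.

For large $x$ the rows of $\Phi(x)$ are $R(x_1),\dots,R(x_N)$.
\end{proof}

\section{The Main Lobe.}

In this section $L<m+2$, and the translates of $g$ themselves serve as the \tp\
system.

\begin{lemma}\label{euler}
Let $1<L<m+2$. Then $E=\sum_k(-1)^kg(\cdot-k)$ vanishes on $\frac12+\bZ$ and has
finitely many zeros in every compact interval.
\end{lemma}

\begin{proof}
The first assertion holds because $E$ is even and $E(x+1)=-E(x)$. Between
consecutive points of $\bZ\pm L/2$ the function $E$ is a trigonometric
polynomial, so it suffices to show that it does not vanish identically there.

On such an interval the non-zero terms are those with $k=k_0,\dots,k_0+n-1$,
where $1\le n<L+1$. By \eqref{eq:exp},
\[
 E(x)=(-1)^{k_0}\sum_l\gamma_l\,e^{\pi il(x-k_0)/L}\sum_{k=0}^{n-1}\zeta_l^k,
 \qquad\zeta_l=-e^{-\pi il/L}.
\]
If this vanishes identically, then $\zeta_l^n=1$ and $\zeta_l\ne1$ for all $m+1$
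values of $l$. Since $\zeta_{l-2}/\zeta_l=e^{2\pi i/L}$, the number $n/L$ is an
integer. From $n<L+1<2L$ we get $n=L$, and thus $n\le m+1$. But then the
$\zeta_l$ run through all $n$-th roots of unity, including $1$. This is a
contradiction.
\end{proof}

\begin{prop}\label{lobe}
Let $0<L<m+2$, and let $\Lambda$ be separated with gaps at most
$\delta<\min(1,L)$. Then $\cG(g,\Lambda)$ is a frame.
\end{prop}

\begin{proof}
If $L\le1$, the left-hand side of \eqref{eq:samp} equals
$\sum_k|c_k|^2\sum_\lambda g(x+\lambda-k)^2$, which is at least
$g(\delta/2)^2\|c\|_2^2$.

Let $L>1$. Then $\sum_kg(\cdot-k)>0$. By Theorem~\ref{tp} with $y_k=k/L$, the
functions $g(\cdot-k)$ form a \tp\ system with one generator. By
Lemma~\ref{euler} we may apply Proposition~\ref{sampling} to the sets
$X=x+\Lambda$, and we obtain \eqref{eq:samp}.
\end{proof}

\section{Redundancy at Least Two.}

Throughout this section we assume that $L>m+2$ and that the fractional part
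$\theta$ of $L$ is not zero. The left and the right endpoints of the supports of
the $g(\cdot-k)$ then form the interlacing sequences
\[
 t_{2k}=k-L/2,\qquad t_{2k+1}=k-L/2+\theta,\qquad k\in\bZ .
\]
Let $\cT$ be the space of homogeneous polynomials of degree $m$ in
$\cos(\pi x/L)$ and $\sin(\pi x/L)$. Let $\cS$ be the space of all
$f\in C^{m-1}(\bR)$ that agree with an element of $\cT$ on each interval
$(t_i,t_{i+1})$. Every function $f=\sum_kc_kg(\cdot-k)$ belongs to $\cS$. Since
$\theta\ne0$, its coefficients are given by the jumps
\begin{equation}\label{eq:jump}
 f^{(m)}(t_{2k}+)-f^{(m)}(t_{2k}-)=m!\,(\pi/L)^m\,c_k .
\end{equation}

We need the trigonometric B-splines of $\cS$~\cite{LW79,KLNS95}.

\begin{lemma}\label{bspline}
There is a \tp\ system $(B_i)$ in $\cS$ with two generators such that $B_i$ is
positive on $(t_i,t_{i+m+1})$ and zero elsewhere. The functions
$B_{i-m},\dots,B_i$ are linearly independent on $(t_i,t_{i+1})$, and every
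$f\in\cS$ has a unique expansion $f=\sum_ia_iB_i$.
\end{lemma}

\begin{proof}
On an open interval of length $L$ with center $c$, the elements of $\cS$ have
the form
\[
 \cos^m\Big(\frac{\pi(x-c)}L\Big)\;s\Big(\tan\frac{\pi(x-c)}L\Big),
\]
where $s$ is a polynomial spline of degree $m$ with simple knots at the images
of the $t_i$. Since $t_{i+2m+2}-t_i=m+1<L$, the supports of any $m+2$
consecutive B-splines fit into such an interval. Therefore existence,
positivity, local linear independence, and the expansion follow from the same
facts for polynomial B-splines~\cite[Ch.~4]{Schu07}. We normalize so that
$B_{i+2}=B_i(\cdot-1)$. Since $m\ge1$, we have $\sum_iB_i>0$.

Total positivity follows by knot insertion as in~\cite{BD85}. The above
representation remains valid for multiple knots. Hence, when one knot is
inserted, each $B_i$ is a non-negative combination of the new B-splines with
indices $i$ and $i+1$. Given $x_1<\dots<x_N$, we insert each $x_j$ until it has
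multiplicity $m$. Then exactly one of the new B-splines is non-zero at $x_j$,
and its index increases with $j$. So $(B_i(x_j))$ is obtained from a product of
non-negative bidiagonal matrices by selecting rows and multiplying them by
positive numbers.
\end{proof}

\begin{prop}\label{two}
If $\Lambda$ is separated with gaps at most $\delta<1/2$, then $\cG(g,\Lambda)$
is a frame.
\end{prop}

\begin{proof}
We rescale the B-splines so that the zeros of their alternating sum are equally
spaced. Let $P_0=\sum_kB_{2k}$ and $P_1=\sum_kB_{2k+1}$. These functions have
period $1$, $P_0$ is positive outside $t_0+\bZ$, and $P_1$ is positive outside
$t_1+\bZ$. The function
\[
 D(x)=P_0(x)P_1(x+\tfrac12)-P_1(x)P_0(x+\tfrac12)
\]
satisfies $D(x+\frac12)=-D(x)$ and hence has a zero $x_0$. So the two non-zero
vectors $(P_0,P_1)(x_0)$ and $(P_0,P_1)(x_0+\frac12)$ are proportional. Neither
$P_0$ nor $P_1$ vanishes at both points, and therefore $P_0(x_0)$ and $P_1(x_0)$
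are positive. Put
\[
 \varphi_{2k}=B_{2k}/P_0(x_0),\qquad\varphi_{2k+1}=B_{2k+1}/P_1(x_0).
\]
Then $E=\sum_i(-1)^i\varphi_i$ vanishes on $x_0+\frac12\bZ$. By local linear
independence, $E$ does not vanish identically on any $(t_i,t_{i+1})$. So it has
finitely many zeros in every compact interval, and Proposition~\ref{sampling}
applies with $r=2$.

Let $c$ be finitely supported and write
$f=\sum_kc_kg(\cdot-k)=\sum_ia_i\varphi_i$. Then $a$ is finitely supported. By
\eqref{eq:jump} we have $|c_k|\le C\sum_{i=2k-m-1}^{2k}|a_i|$ with $C$
independent of $k$, and so $\|c\|_2\le C'\|a\|_2$. Now
Proposition~\ref{sampling} with $X=x+\Lambda$ yields \eqref{eq:samp}.
\end{proof}

For redundancy exactly two we have no room to select a subset, and we count
zeros instead.

\begin{prop}\label{half}
$\cG(g,\frac12\bZ)$ is a frame.
\end{prop}

\begin{proof}
For $\vartheta\in[-\pi,\pi]$ let $f_\vartheta=\sum_ke^{ik\vartheta}g(\cdot-k)$.
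This is the Zak transform of $g$. By Parseval's identity, the left-hand side of
\eqref{eq:samp} with $\Lambda=\frac12\bZ$ equals
\[
 \frac1{2\pi}\int_{-\pi}^{\pi}\Big|\sum_kc_ke^{-ik\vartheta}\Big|^2
 \big(|f_\vartheta(x)|^2+|f_\vartheta(x+\tfrac12)|^2\big)\,d\vartheta .
\]
We have $f_\vartheta(x+1)=e^{i\vartheta}f_\vartheta(x)$. By continuity and
compactness it thus suffices to show that no $f_\vartheta$ vanishes on a set
$x+\frac12\bZ$.

Suppose that $f_\vartheta$ does. Then $\vartheta\ne0$, because $f_0>0$. Write
$f_\vartheta=\sum_ia_iB_i$. Then $a_{i+2}=e^{i\vartheta}a_i$, and $a\ne0$ by
\eqref{eq:jump}. Fix $s\in\{0,1\}$ with $a_s\ne0$. Since no two consecutive
coefficients vanish, $f_\vartheta$ does not vanish identically on any
$(t_i,t_{i+1})$. Choose $\gamma\in\bC$ such that $u=\re(\gamma f_\vartheta)$ has
the same property and $\re(\gamma a_{s+2k})\ne0$ for all $k$. This excludes only
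countably many lines in $\bC$.

We apply Lemma~\ref{count} to $u$ on $J=[x,x+N]$. Then $n_++n_-\ge2N$, and we
may take $q-p=2N+O(1)$. The coefficients $b_i=\re(\gamma a_i)$ of $u$ satisfy
$b_{s+2k}=\rho\cos(k\vartheta+\vartheta_0)$ with $\rho>0$. Hence
$b_{s+2k}\,b_{s+2k+2}<0$ for $|\vartheta|N/\pi+O(1)$ of the relevant values of
$k$. For such $k$ and small $\tau$, the sequences $(b_i\mp\tau)$ have exactly
one sign change between the indices $s+2k$ and $s+2k+2$. For the other $k$ they
have at most two. Lemma~\ref{count} now gives
\[
 2N\le n_++n_-\le2N-|\vartheta|N/\pi+O(1),
\]
which is false for large $N$.
\end{proof}

\section{Obstructions.}

We first verify the obstruction at the integers.

\begin{lemma}\label{integer}
If $L\ge m+2$ is an integer, then $\cG(g,\Lambda)$ is not a frame for any
separated set $\Lambda$.
\end{lemma}

\begin{proof}
Let $c_k=e^{\pi i(m+2)k/L}$. For $x\notin\bZ+L/2$ we have $g(x-k)\ne0$ for
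exactly $L$ consecutive values of $k$. By \eqref{eq:exp}, $\sum_kc_kg(x-k)$ is a
linear combination of the sums $\sum_ke^{2\pi i\mu k/L}$ over these $k$, where
$\mu=(m+2-l)/2\in\{1,\dots,m+1\}$. All these sums vanish, because $0<\mu<L$.
Thus $\sum_kc_kg(\cdot-k)=0$, and Lemma~\ref{char}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{new}]
Let $L=\beta$ and $\Lambda=\alpha\beta\bZ$. Assume first that $\cG(g,\Lambda)$
is a frame. The density theorem and the amalgam Balian--Low theorem imply
$\alpha\beta<1$ for every continuous window with compact support~\cite{Hei07}.
If $\alpha\ge1$, then some translate of $\Lambda$ misses $(-L/2,L/2)$, and
\eqref{eq:samp} fails for $c=e_0$. Together with Lemma~\ref{integer} this
proves \eqref{eq:nec}.

Conversely, assume \eqref{eq:nec}. If $\beta<m+2$, then $\Lambda$ has gaps
$\alpha\beta<\min(1,L)$, and Proposition~\ref{lobe} applies. Otherwise $\beta$
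is larger than $m+2$ and not an integer, and $\alpha\beta\le1/2$ by hypothesis.
Then Proposition~\ref{two} or Proposition~\ref{half} applies.
\end{proof}

For Theorem~\ref{counter} we use the symmetry of the window to reduce the number
of equations, as Lyubarskii and Nes~\cite{LyN13} did for odd windows. What
remains is a real $2\times2$-determinant that changes sign.

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $L_0=4m+8n+5$ and $L\in[L_0,L_0+1]$. By Cauchy's beta integral, the Fourier
transform $\hat g(\omega)=\int g(t)e^{-2\pi i\omega t}\,dt$ is
\[
 \hat g(\omega)=\frac{2^{-m}\,m!\,L}
 {\Gamma(1+\frac m2+L\omega)\,\Gamma(1+\frac m2-L\omega)} .
\]
Since $L/8>m/2$, the reflection formula gives, for $\mu=1,2,\dots$,
\[
 \hat g(\mu/8)=w_\mu s_\mu,\qquad
 s_\mu=\sin\pi\Big(\frac{\mu L}8-\frac m2\Big),\qquad
 w_\mu=\frac{2^{-m}\,m!\,L}{\pi\,Q(\mu L/8)}>0,
\]
where $Q(u)=\prod_{l=0}^m(u-\frac m2+l)$. The polynomial $Q$ contains the factor
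$u^2-m^2/4$, and so $Q(u)/u^2$ is increasing for $u>m/2$. Thus
\begin{equation}\label{eq:decay}
 |\hat g(\mu/8)|\le(k/\mu)^2\,w_k\qquad\text{for }\mu\ge k\ge1 .
\end{equation}

For $k\in\{1,3\}$ the Poisson summation formula yields
\[
 F_k(x):=\sum_{l\in\bZ}\cos\frac{\pi kl}4\;g(x-l)
 =\sum_{\mu>0,\ \mu\equiv\pm k\ (8)}\hat g(\mu/8)\cos\frac{\pi\mu x}4 .
\]
We evaluate this at $x=2r/5$ with $r$ odd. Then $\cos(\pi\mu r/10)$ vanishes for
$\mu\equiv5\pmod{10}$. For $\mu\equiv\pm j\pmod{10}$ with $j\in\{1,3\}$ it
equals $\pm\cos(\pi jr/10)$, with a sign that depends only on $\mu$. Therefore
\begin{equation}\label{eq:F}
 F_k(2r/5)=M_{1k}\cos\frac{\pi r}{10}+M_{3k}\cos\frac{3\pi r}{10}
 \qquad\text{for all odd } r.
\end{equation}
Here $M_{jk}=\sum\pm\hat g(\mu/8)$, and the sum extends over all $\mu>0$ in the
following residue classes modulo $40$:
\[
\begin{array}{ll}
 M_{11}:\ 1,9,31,39,\qquad & M_{13}:\ 11,19,21,29,\\
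 M_{31}:\ 7,17,23,33,\qquad & M_{33}:\ 3,13,27,37 .
\end{array}
\]
The terms $\mu=1$ and $\mu=3$ have the plus sign. In each of the four cases the
sum of $\mu^{-2}$ over $\mu>40$ is at most $4\sum_{l\ge1}(40l)^{-2}<0.005$. We
add the terms with $\mu<40$ and obtain from \eqref{eq:decay}
\begin{align*}
 |M_{11}/w_1-s_1|&<0.02, & |M_{13}/w_3|&<0.2,\\
 |M_{31}/w_1|&<0.04, & |M_{33}/w_3-s_3|&<0.12 .
\end{align*}
At the two endpoints of the interval we have
\begin{align*}
 L=L_0:&\quad s_1=(-1)^n\sin\tfrac{5\pi}8,\quad
 s_3=-(-1)^{m+n}\sin\tfrac\pi8,\\
 L=L_0+1:&\quad s_1=(-1)^n\sin\tfrac{3\pi}4,\quad
 s_3=(-1)^{m+n}\sin\tfrac\pi4 .
\end{align*}
In both cases $|s_1|>0.7$ and $|s_3|>0.38$. Since
$0.68\cdot0.26>0.04\cdot0.2$, the determinant $M_{11}M_{33}-M_{13}M_{31}$ has
the sign of $s_1s_3$. This sign is $(-1)^{m+1}$ at $L_0$ and $(-1)^m$ at
$L_0+1$.

The determinant is continuous in $L$, so it vanishes for some
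$L\in(L_0,L_0+1)$. By \eqref{eq:F}, for this $L$ a non-trivial combination
$aF_1+bF_3$ vanishes on $\frac25+\frac45\bZ$. Its coefficient sequence
$a\cos(\pi l/4)+b\cos(3\pi l/4)$ is periodic and not zero. By
Lemma~\ref{char}(ii), $\cG(g,\frac45\bZ)$ is not a frame.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKO18}
A.~G.~D. Atindehou, Y.~B. Kouagou, and K.~A. Okoudjou.
Frame sets for generalized B-splines. arXiv:1804.02450.

\bibitem{BKL23}
Y.~Belov, A.~Kulikov, and Y.~Lyubarskii.
Gabor frames for rational functions.
\emph{Invent. Math.} 231 (2023), 431--466.

\bibitem{BD85}
C.~de Boor and R.~DeVore.
A geometric proof of total positivity for spline interpolation.
\emph{Math. Comp.} 45 (1985), 497--504.

\bibitem{BFP82}
C.~de Boor, S.~Friedland, and A.~Pinkus.
Inverses of infinite sign regular matrices.
\emph{Trans. Amer. Math. Soc.} 274 (1982), 59--68.

\bibitem{CKK15}
O.~Christensen, H.~O. Kim, and R.~Y. Kim.
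On Gabor frames generated by sign-changing windows and B-splines.
\emph{Appl. Comput. Harmon. Anal.} 39 (2015), 534--544.

\bibitem{CKK16}
O.~Christensen, H.~O. Kim, and R.~Y. Kim.
On the Gabor frame set for compactly supported continuous functions.
\emph{J. Inequal. Appl.} (2016), Paper No.~94.

\bibitem{DS16}
X.-R. Dai and Q.~Sun.
The $abc$-problem for Gabor systems.
\emph{Mem. Amer. Math. Soc.} 244 (2016), no.~1152.

\bibitem{DGM86}
I.~Daubechies, A.~Grossmann, and Y.~Meyer.
Painless nonorthogonal expansions.
\emph{J. Math. Phys.} 27 (1986), 1271--1283.

\bibitem{Dem77}
S.~Demko.
Inverses of band matrices and local convergence of spline projections.
\emph{SIAM J. Numer. Anal.} 14 (1977), 616--619.

\bibitem{DGLST26}
J.~de Dios Pont, K.~Gr\"ochenig, L.~Liehr, I.~Shafkulovska, and M.~A. Taylor.
Gabor frames of totally positive functions: a complete characterization.
arXiv:2608.04992.

\bibitem{Gr14}
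K.~Gr\"ochenig.
The mystery of Gabor frames.
\emph{J. Fourier Anal. Appl.} 20 (2014), 865--895.

\bibitem{Gr23}
K.~Gr\"ochenig.
Totally positive functions and Gabor frames over rational lattices.
\emph{Adv. Math.} 427 (2023), Paper No.~109113.

\bibitem{GRS18}
K.~Gr\"ochenig, J.~L. Romero, and J.~St\"ockler.
Sampling theorems for shift-invariant spaces, Gabor frames, and totally
positive functions.
\emph{Invent. Math.} 211 (2018), 1119--1148.

\bibitem{GS13}
K.~Gr\"ochenig and J.~St\"ockler.
Gabor frames and totally positive functions.
\emph{Duke Math. J.} 162 (2013), 1003--1031.

\bibitem{Har78}
F.~J. Harris.
On the use of windows for harmonic analysis with the discrete Fourier
transform.
\emph{Proc. IEEE} 66 (1978), 51--83.

\bibitem{Hei07}
C.~Heil.
History and evolution of the density theorem for Gabor frames.
\emph{J. Fourier Anal. Appl.} 13 (2007), 113--166.

\bibitem{Jan95}
A.~J.~E.~M. Janssen.
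Duality and biorthogonality for Weyl--Heisenberg frames.
\emph{J. Fourier Anal. Appl.} 1 (1995), 403--436.

\bibitem{Kh20}
A.~Khare.
Multiply positive functions, critical exponent phenomena, and the
Jain--Karlin--Schoenberg kernel. arXiv:2008.05121.

\bibitem{KS14}
T.~Kloos and J.~St\"ockler.
Zak transforms and Gabor frames of totally positive functions and exponential
B-splines.
\emph{J. Approx. Theory} 184 (2014), 209--237.

\bibitem{KLNS95}
P.~E. Koch, T.~Lyche, M.~Neamtu, and L.~L. Schumaker.
Control curves and knot insertion for trigonometric splines.
\emph{Adv. Comput. Math.} 3 (1995), 405--424.

\bibitem{LR83}
J.~M. Lane and R.~F. Riesenfeld.
A geometric proof for the variation diminishing property of B-spline
approximation.
\emph{J. Approx. Theory} 37 (1983), 1--4.

\bibitem{LN16}
J.~Lemvig and K.~H. Nielsen.
Counterexamples to the B-spline conjecture for Gabor frames.
\emph{J. Fourier Anal. Appl.} 22 (2016), 1440--1451.

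\bibitem{Loe55}
C.~Loewner.
On totally positive matrices.
\emph{Math. Z.} 63 (1955), 338--340.

\bibitem{LW79}
T.~Lyche and R.~Winther.
A stable recurrence relation for trigonometric B-splines.
\emph{J. Approx. Theory} 25 (1979), 266--279.

\bibitem{LyN13}
Y.~Lyubarskii and P.~G. Nes.
Gabor frames with rational density.
\emph{Appl. Comput. Harmon. Anal.} 34 (2013), 488--494.

\bibitem{Pin10}
A.~Pinkus.
\emph{Totally Positive Matrices.}
Cambridge University Press, 2010.

\bibitem{RS97}
A.~Ron and Z.~Shen.
Weyl--Heisenberg frames and Riesz bases in $L_2(\bR^d)$.
\emph{Duke Math. J.} 89 (1997), 237--282.

\bibitem{Sch55}
I.~J. Schoenberg.
On the zeros of the generating functions of multiply positive sequences and
functions.
\emph{Ann. of Math.} 62 (1955), 447--471.

\bibitem{Schu07}
L.~L. Schumaker.
\emph{Spline Functions: Basic Theory.} 3rd ed.,
Cambridge University Press, 2007.

\end{thebibliography}

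\end{document}
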